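# Bounding and Resolving Interference in Resonant Triple Higgs Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant $gg\to hhh$ is usually modelled by the double-resonant (DR) cascade $gg\to H_3\to H_2h\to hhh$. A recent numerical study in the N2HDM found that this approximation can fail, that interference was destructive at every benchmark, and that the failure could not be traced to individual couplings. We treat the problem analytically at leading order. For any sector with three CP-even scalars and all values of the couplings, $\sigma_{\rm full}\ge(1-\delta)\sigma_{\rm DR}$, where $\delta$ depends only on the masses and widths. We determine the order of $\delta$: it is linear in the width away from the $H_2h$ threshold and scales as its square root at threshold. We also derive a replacement for the DR approximation whose error is uniform in the couplings. In the nearly aligned N2HDM, this expresses $\sigma_{\rm full}/\sigma_{\rm DR}$ through three parameters at given masses and widths. It also gives a positive lower bound on the non-DR rate and a rule for the sign of the interference.

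## 1 Introduction

Triple Higgs production has entered the LHC search programme [1]. Its Standard Model (SM) rate is tiny, but two additional scalars can enhance it strongly through the cascade $H_3\to H_2h\to hhh$ [2,3]. The interpretation of such searches depends on how well this single topology represents the full process.

The existing answers are numerical. For benchmarks of the two-real-singlet model, Papaefstathiou and Tetlalmatzi-Xolocotzi found the DR approximation adequate [4]. In the Next-to-minimal Two Higgs Doublet Model (N2HDM) [5], Naskar, Robens and Ziegler found that it can miss half of the rate, and can miss the shapes even when the rates agree [6]. They observed destructive interference at all their benchmarks, and no correlation between $\sigma_{\rm DR}/\sigma_{\rm full}$ and $\lambda_{112}\lambda_{123}$. They noted that relating these features to parameters would require an analytic decomposition of the amplitude.

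Several ingredients of such an analysis are known:

- Narrow-width errors grow near thresholds [7], where the width acts as an imaginary part of the energy [8].
- Loop phases produce on-peak interference in di-Higgs production [9,10]. Box interference in $gg\to H_2h$ has been studied numerically [11].
- Prompt $H\to hhh$ decays are correlated with $H\to hh$ in the decoupling 2HDM [12].
- The $2\to2$ form factors are known in general [13], and in closed form at the equal-mass threshold [14].

In this work we replace the benchmark observations of Ref. [6] by statements that hold across parameter space. The main new element is an expansion in the widths that is uniform both in the couplings and up to the cascade threshold. Uniformity matters because widths and couplings are not independent, so an expansion at fixed couplings does not control a parameter scan.

Sec. 2 gives the amplitude and the N2HDM couplings, and Sec. 3 derives the expansion. Sec. 4 presents the results, and Sec. 5 concludes.

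## 2 Triple Higgs in the N2HDM

### 2.1 The amplitude

Let $H_1=h,H_2,H_3$ be CP-even scalars with masses $m_1=m_h,m_2,m_3$. We assume
$$m_2>2m_h,\qquad m_2\neq3m_h,\qquad \Delta\equiv m_3-m_2-m_h\ge0 .$$
The couplings $\lambda_{ijk}$ and $\lambda_{ijkl}$ are derivatives of the potential, and $y_k$ are the top Yukawa couplings in SM units. We work at leading order with the top loop only. The propagators are
$$D_k(x)=\frac1{x-m_k^2+im_k\Gamma_k},\qquad \Gamma_1=0 .$$
Write $s=M_{hhh}^2$, let $s_{ab}$ be the squared pair masses, and set $S_j=\sum_{a<b}D_j(s_{ab})$. If $m_2<3m_h$, the pole of $D_2(s)$ lies outside phase space, and we drop the width in that propagator.

The top loop couples to one, two or three scalar lines. Dividing by the $gg\to H$ amplitude for $y=1$ and summing the attached trees gives
$$\mathcal A=e_0\sum_{k=1}^3D_k(s)\Big[c_{0k}+\sum_{j=1}^3c_{jk}S_j\Big]+\sum_{j=1}^3c_j\sum_{a<b}B_{ab}D_j(s_{ab})+y_1^3\,\mathcal P, \tag{2.1}$$
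$$c_{0k}=y_k\lambda_{111k},\qquad c_{jk}=y_k\lambda_{1jk}\lambda_{11j},\qquad c_j=y_1y_j\lambda_{11j}.$$
Here $\mathcal P$ is the pentagon and
$$B_{ab}=\frac{F_\square e_0+G_\square e_2}{vF_\triangle}.$$
The form factors are those of Ref. [13], with final-state squared masses $m_h^2$ and $s_{ab}$. The orthonormal vectors $e_0$ and $e_2$ are the gluon polarisation structures with spin 0 and 2 along the beam. Since $s\ge9m_h^2>4m_t^2$, the function $F_\triangle(s)$ is smooth and non-zero.

The hadronic cross-section is the squared norm
$$\sigma_{\rm full}=\|\mathcal A\|^2=\int\frac{ds}{2\pi}\,\sigma_0(s)\int\frac{d\Phi_3}{3!}\,|\mathcal A|^2, \tag{2.2}$$
where $\sigma_0(s)$ is the gluon-fusion cross-section of a scalar of mass $\sqrt s$ with $y=1$. We denote the associated real inner product by $(\cdot,\cdot)$.

The DR amplitude is $c_{23}f$, with $f=e_0D_3(s)S_2$. The remainder $W=\mathcal A-c_{23}f$ lies in the real span $\mathcal V$ of the other fifteen functions in (2.1). With $N=\|f\|^2$,
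$$\sigma_{\rm full}=\sigma_{\rm DR}+I+\sigma_{\rm rest},\qquad \sigma_{\rm DR}=c_{23}^2N,\quad I=2c_{23}(f,W),\quad \sigma_{\rm rest}=\|W\|^2 . \tag{2.3}$$

This $I$ differs from the deficit plotted in Ref. [6], whose non-DR sample has $\lambda_{123}=0$. The diagram $gg\to H_2^{(*)}\to H_3^{(*)}h$, with coefficient $c_{32}=y_2\lambda_{123}\lambda_{113}$, belongs to neither sample there. Its square and its interference with the non-DR diagrams therefore enter that deficit. We count them in $\sigma_{\rm rest}$.

### 2.2 The N2HDM couplings

The couplings are listed in Ref. [5]. We need them in matrix form. Write the neutral fields as $\phi_a=v_a+x_a$, with $(v_a)=(vc_\beta,vs_\beta,v_S)$, and define
$$n=(-s_\beta,c_\beta,0),\qquad M^2=\frac{m_{12}^2}{s_\beta c_\beta},\qquad \chi_a=\frac{\phi_a^2-v_a^2}{2v_a}.$$
The minimum conditions bring the potential into the form
$$V=\tfrac12\chi^TK\chi+\tfrac12M^2(n\cdot x)^2,\qquad K=\mathcal M^2-M^2nn^T, \tag{2.4}$$
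where $\mathcal M^2$ is the mass matrix, with unit eigenvectors $r_k$. Differentiating, with $E={\rm diag}(r_{1a}/v_a)$, gives
$$\lambda_{1jk}=r_j^T\big[KE+EK+{\rm diag}\big((Kr_1)_a/v_a\big)\big]r_k,\qquad \lambda_{111k}=3r_k^TEKEr_1 . \tag{2.5}$$
Also $y_k=r_{k2}/s_\beta$.

Near alignment, $r_1=(c_\beta,s_\beta,0)+\epsilon_Hn+\epsilon_S\hat s+O(\epsilon^2)$, with $\hat s=(0,0,1)$. Put
$$\xi=\epsilon_Hn-\epsilon_S\hat s,\qquad P=nn^T,\qquad u_j=n\cdot r_j ,$$
so that $u_2^2+u_3^2=1+O(\epsilon^2)$. At zeroth order, $vE$ is the projector on the doublets. At first order, $vEr_1=r_1+\xi$ and $Kr_1=m_h^2r_1-M^2\epsilon_Hn$. Substituting in (2.5), for $j,k\in\{2,3\}$ and to leading order in $\epsilon$,
$$\begin{aligned}
&y_j=u_j\cot\beta,\qquad v\lambda_{1jk}=u_ju_kd_{jk},\qquad d_{jk}\equiv m_h^2+m_j^2+m_k^2-2M^2,\\
&v\lambda_{11j}=r_j^T(\mathcal M^2+2m_h^2-4M^2P)\,\xi,\\
&v^2\lambda_{111j}=3r_j^T(m_h^2+P\mathcal M^2-2M^2P)\,\xi .
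\end{aligned} \tag{2.6}$$
To this order, $y_1$ and $\lambda_{111}$ have their SM values.

## 3 Methodology

Let $\eta=\Gamma_3/m_3$ be small, with $\Gamma_2/\Gamma_3$ bounded above and below, and let $\ell=\ln(1/\eta)$. We fix $m_2$ and let $\Delta$ range over a compact interval that includes zero. The collider energy is fixed and exceeds $m_3+m_h$.

**All $O(\cdot)$ constants in this section are independent of the couplings and of $\Delta$.** We write $A\asymp B$ when $A/B$ lies between two such positive constants.

### 3.1 Pole estimates

We use two standard inputs. First, $\sigma_0$ is Lipschitz, and positive below the collider energy. Second, the massive loops are bounded and Hölder continuous with exponent $1/2$.

The second input reflects the Coleman–Norton criterion [15]. In a physical-region Landau diagram, both gluons are needed to create the top pair. Any intermediate vertex would then require the forbidden on-shell process $t\to t+\text{scalars}$. Only the square-root thresholds at $s_{ab}=4m_t^2$ remain.

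For $j=2,3$, a bounded integration range, and a compactly supported Hölder-$\frac12$ function $g$,
$$\int|D_j|\,dx=O(\ell),\qquad \int|D_j|^2g\,dx=\frac{\pi g(m_j^2)}{m_j\Gamma_j}+O(\eta^{-1/2}),\qquad \int D_j\,g\,dx=O(1). \tag{3.1}$$
The last two follow by subtracting $g(m_j^2)$ and using $|g(x)-g(m_j^2)|\le C|x-m_j^2|^{1/2}$.

The measure (2.2) has bounded density in $(s,s_{12},s_{13})$. A product of resonant propagators in different variables therefore costs one factor $\ell$ per propagator. Distinct poles in the same variable are separated by $|D_2D_3|\le C(|D_2|+|D_3|)$.

For a single pair with $x=s_{ab}$, we use
$$d\Phi_3=\frac{dx}{2\pi}\,\frac{\rho(s,x)}{8\pi}\,\frac{\rho_{hh}(x)}{8\pi}\times(\text{angular averages}), \tag{3.2}$$
$$\rho(s,x)=\frac1s\sqrt{[s-(\sqrt x+m_h)^2][s-(\sqrt x-m_h)^2]},\qquad \rho_{hh}(x)=\sqrt{1-\frac{4m_h^2}{x}} .$$
Both factors are set to zero below threshold and are Hölder-$\frac12$. We abbreviate $\rho_j(s)=\rho(s,m_j^2)$.

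### 3.2 The remainder

Split $W=U+V$. The part $V$ collects the terms with no pole in phase space. These have coefficients $c_{01},c_{11},c_1,y_1^3$, together with $c_{02},c_{12}$ if $m_2<3m_h$. They span a fixed finite-dimensional space of bounded functions, so $\sup|V|=O(\|V\|)$.

Let $z$ be the vector of coefficients in $U$. The poles of $U$ are *bands* at $s_{ab}=m_j^2$ and *peaks* at $s=m_k^2$. The $k=2$ peak exists only if $m_2>3m_h$.

No term of $U$ is on a band and a peak at once. Indeed $\sqrt s\ge\sqrt{s_{ab}}+m_h$, while $m_k\le m_j$ for the pairs $(j,k)=(2,2),(3,2),(3,3)$. A smooth partition of unity in $s$ thus writes $U$ as a sum of terms, each with one resonant propagator and a bounded Hölder coefficient.

Up to $O(\eta)|z|$, the residues on band $j$ and peak $k$ are
$$a_j=e_0{\sum_k}'\frac{c_{jk}}{s-m_k^2}+c_jB\big|_{s_{ab}=m_j^2},\qquad t_k=c_{0k}+{\sum_j}'c_{jk}S_j\big|_{s=m_k^2,\ \Gamma_j=0}. \tag{3.3}$$
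The primes omit $(j,k)=(2,3)$.

Cross terms between different resonant propagators are $O(\ell^2)|z|^2$. Applying (3.1) and (3.2) to the diagonal terms gives $\|U\|^2=Q+O(\eta^{-1/2})|z|^2$, where
$$Q=\sum_{j=2,3}\kappa_j\int\frac{ds}{16\pi^2}\,\sigma_0\rho_j\,\langle|a_j|^2\rangle+\sum_{\text{peaks }k}\frac{\sigma_0(m_k^2)}{2m_k\Gamma_k}\int\frac{d\Phi_3}{3!}\,t_k^2 . \tag{3.4}$$
The brackets average over the scattering angle, and
$$\kappa_j=\frac{\rho_{hh}(m_j^2)}{32\pi m_j\Gamma_j}=\frac{{\rm BR}(H_j\to hh)}{\lambda_{11j}^2}.$$

The form $Q$ is positive definite. To see this, suppose $Q=0$.

1. The $e_2$ component of $a_j=0$ gives $c_j=0$ for $j=2,3$, because $G_\square\not\equiv0$.
2. The poles in $s$ are distinct, so the remaining $c_{jk}$ with $j=2,3$ vanish.
3. Then $t_k=c_{0k}+c_{1k}S_1=0$. Since $S_1$ is not constant on the Dalitz plot, $c_{0k}=c_{1k}=0$.

Compactness in $\Delta$ now gives $Q\asymp|z|^2/\eta$. Together with $(U,V)=O(\ell)|z|\,\|V\|$, this yields
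$$\sigma_{\rm rest}=(Q+\|V\|^2)\,[1+O(\sqrt\eta\,\ell)],\qquad |z|=O(\sqrt{\eta\,\sigma_{\rm rest}}). \tag{3.5}$$
The second relation makes the expansion uniform: no cancellation among the couplings can hide a large $z$.

### 3.3 The interference

Only two kinds of term in $(f,U)$ contain a squared resonant propagator. They are band 2 in the same pair as in $f$, and peak 3. Applying (3.1) to that propagator gives
$$L=\kappa_2\,{\rm Re}\!\int\frac{ds}{16\pi^2}\,\sigma_0\rho_2\,D_3^*(s)\,\langle e_0\!\cdot\! a_2\rangle+\frac{\sigma_0(m_3^2)}{2m_3\Gamma_3}\,{\rm Re}\!\int\frac{d\Phi_3}{3!}\,S_2^*\,t_3\,\Big|_{s=m_3^2}. \tag{3.6}$$
The error is $O(\eta^{-1/2}\ell)|z|$, where the logarithm comes from the other propagator of $f$. The last estimate in (3.1) shows that $L=O(|z|/\eta)$.

All other terms in $(f,U)$ are $O(\ell^3)|z|$, and $(f,V)=O(\ell^2)\|V\|$. Using (3.5),
$$(f,W)=L+O(\ell^2)\sqrt{\sigma_{\rm rest}} . \tag{3.7}$$

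The linear form $L$ is never degenerate. Choose $c_{21}$ and $c_{22}$ such that
$$a_2=e_0\,\frac{s-m_3^2}{(s-m_1^2)(s-m_2^2)},$$
and set all other coefficients to zero. Then $t_3=0$, and the first integrand in (3.6) is non-negative. As $\eta\to0$, it tends to $\sigma_0\rho_2/[16\pi^2(s-m_1^2)(s-m_2^2)]$. Hence $L\asymp1/\eta$ for this choice, and
$$\max_z\,\frac{L^2}{Q}\asymp\frac1\eta . \tag{3.8}$$

### 3.4 The double-resonant rate

Write $\rho(s,x)=H(s,x)\,(\sqrt s-\sqrt x-m_h)_+^{1/2}$, with $H$ Lipschitz. In the variables $\sqrt s$ and $\sqrt x$, the two squared propagators are Lorentzians, up to factors $1+O(\text{distance from the pole})$.

The difference of two Lorentzian variables is Lorentzian, here with half-width $\bar\gamma=(\Gamma_2+\Gamma_3)/2$. By the Poisson formula, the average of $(\Delta+y)_+^{1/2}$ over this distribution is ${\rm Re}\sqrt{\Delta+i\bar\gamma}$. We therefore define
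$$\rho_{\rm eff}=\frac{\sqrt{(m_3+m_2+m_h)\,[m_3^2-(m_2-m_h)^2]}}{m_3^2}\ {\rm Re}\sqrt{\Delta+i\bar\gamma}. \tag{3.9}$$
It is bounded below by a constant times $\sqrt\eta$.

The variation of the prefactors and the Lorentzian tails change $\rho_{\rm eff}$ by $O(\eta\ell)$. Cross terms between different pairs change $N$ by $O(\ell^2/\eta)$. Thus
$$N=\frac{\kappa_2\,\sigma_0(m_3^2)\,\rho_{\rm eff}}{16\pi m_3\Gamma_3}\,[1+O(\sqrt\eta\,\ell^2)]\asymp\frac{\rho_{\rm eff}}{\eta^2}. \tag{3.10}$$

## 4 Results

### 4.1 Maximal interference and the mass threshold

Define the squared overlap of the cascade with everything else,
$$\delta=\max_{W\in\mathcal V\setminus\{0\}}\frac{(f,W)^2}{N\|W\|^2}=\frac{b^TG^{-1}b}{N}. \tag{4.1}$$
Here $G$ is the Gram matrix of a basis of $\mathcal V$, and $b$ lists the overlaps of that basis with $f$. For a given collider, $\delta$ depends only on the masses and widths. Let $R=\sigma_{\rm full}/\sigma_{\rm DR}$.

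**Result 1.** *For all couplings and widths,*
$$|I|\le2\sqrt{\delta\,\sigma_{\rm DR}\,\sigma_{\rm rest}},\qquad R\ge1-\delta,\qquad \frac{\sigma_{\rm rest}}{\sigma_{\rm DR}}\le\big(\sqrt\delta+\sqrt{\delta+R-1}\big)^2 . \tag{4.2}$$
*For narrow states, uniformly in $\Delta\ge0$,*
$$\delta=\frac1N\max_z\frac{L^2}{Q}\,[1+O(\sqrt\eta\,\ell^2)]\ \asymp\ \frac{\Gamma_3}{m_3\,\rho_{\rm eff}} . \tag{4.3}$$
*In particular, $\delta\asymp\eta$ at fixed $\Delta>0$, and $\delta\asymp\sqrt\eta$ for $\Delta=O(\Gamma_3)$. Moreover, uniformly in the couplings,*
$$\sigma_{\rm full}=\sigma_{\rm DR}+2c_{23}L+Q+\|V\|^2+O(\sqrt\eta\,\ell^2)\Big[\sigma_{\rm rest}+\sqrt{\delta\,\sigma_{\rm DR}\,\sigma_{\rm rest}}\Big]. \tag{4.4}$$

*Proof.* The first inequality is the definition (4.1). With $w^2=\sigma_{\rm rest}/\sigma_{\rm DR}$, it gives $R\ge1-\delta+(w-\sqrt\delta)^2$, which implies the other two. Eq. (4.3) follows from (3.5), (3.7), (3.8) and (3.10). Eq. (4.4) follows from (2.3), (3.5) and (3.7), since $\delta N\asymp1/\eta$. ∎

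If the coefficients in (2.1) are regarded as independent, the inequalities (4.2) are saturated by taking $W$ along the projection of $f$ on $\mathcal V$. The order (4.3) is already reached with $c_{21}$ and $c_{22}$ alone. Their ratios to $c_{23}$ can be adjusted freely through $\lambda_{112}$ and $\lambda_{122}$.

Result 1 has three consequences.

**A limit on cancellations.** No choice of couplings lets destructive interference remove more than the fraction $\delta$ of the DR rate. Ratios $\sigma_{\rm DR}/\sigma_{\rm full}>1$, as found in Ref. [6], cannot exceed $1/(1-\delta)$.

**A limit on shape differences.** In any bin, the triangle inequality gives $|\sqrt{\sigma_{\rm full}^{\rm bin}}-\sqrt{\sigma_{\rm DR}^{\rm bin}}|\le\sqrt{\sigma_{\rm rest}}$. If the total rates agree, then $\sigma_{\rm rest}\le4\delta\,\sigma_{\rm DR}$. Equal rates can therefore conceal different shapes, but only to an extent fixed by the masses and widths.

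**A replacement for the DR approximation.** Apart from the pole-free continuum $\|V\|^2$, Eq. (4.4) needs only $2\to2$ form factors and tree-level three-body decays. The derivation is unchanged when a Lipschitz weight is inserted under the integrals, with errors bounded by the unweighted rates. It thus also gives the smeared $M_{hh}$, $M_{hhh}$ and $p_T$ distributions.

All six benchmarks of Ref. [6] lie within 15 GeV of the threshold. Table 1 shows that the control parameter in (4.3) is four to eight times larger than $\Gamma_3/m_3$ for these points. It is largest for BP-6, where Ref. [6] finds equal rates with markedly different shapes.

| | BP-1 | BP-2 | BP-3 | BP-4 | BP-5 | BP-6 |
|---|---|---|---|---|---|---|
| $\Delta$ [GeV] | 15 | 15 | 12 | 12 | 12 | 7 |
| $\Gamma_3/m_3$ | 0.0065 | 0.0082 | 0.013 | 0.015 | 0.0084 | 0.025 |
| $\Gamma_3/(m_3\rho_{\rm eff})$ | 0.025 | 0.032 | 0.072 | 0.081 | 0.046 | 0.19 |

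*Table 1: The control parameter, from Eq. (3.9) and the masses and widths of Ref. [6]. It sets the scale of $\delta$ but is not $\delta$ itself.*

### 4.2 The parameters that control the ratio

We now specialise to the N2HDM at leading order in $\epsilon$ and $\eta$. We hold $\tan\beta$, $v_S$, $M^2$ and $u_j$ fixed, with $c_{23}\ne0$. Eq. (2.6) gives $c_{23}=y_2\lambda_{112}u_3^2d_{23}/v$, and the band amplitudes factorise:
$$a_j=\frac{y_j\lambda_{11j}}v\,\mathcal R_j,\qquad \mathcal R_j=e_0{\sum_{k=2,3}}'\frac{u_k^2d_{jk}}{s-m_k^2}+\frac{F_\square e_0+G_\square e_2}{F_\triangle}. \tag{4.5}$$
The prefactor $y_j\lambda_{11j}$ is the residue of the di-Higgs resonance $gg\to H_j\to hh$. Each band is therefore the corresponding di-Higgs signal with one extra Higgs boson radiated.

**Result 2.** *In the nearly aligned N2HDM,*
$$\begin{aligned}
R=1&+\frac{m_3\Gamma_3}{\pi\sigma_0(m_3^2)\,\rho_{\rm eff}\,u_3^4d_{23}^2}\int ds\,\sigma_0\Big[2u_3^2d_{23}\,\rho_2\,{\rm Re}\big(D_3^*\langle e_0\!\cdot\!\mathcal R_2\rangle\big)+\rho_2\langle|\mathcal R_2|^2\rangle+\omega\rho_3\langle|\mathcal R_3|^2\rangle\Big]\\
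&+R_{\rm peak}+\frac{\|V\|^2}{\sigma_{\rm DR}},\qquad\qquad \omega=\frac{y_3^2\,{\rm BR}(H_3\to hh)}{y_2^2\,{\rm BR}(H_2\to hh)} .
\end{aligned} \tag{4.6}$$
*Here $\sigma_{\rm DR}R_{\rm peak}$ is the sum of the peak terms in $Q+2c_{23}L$. At given masses and widths, and apart from the SM-sized continuum, $R$ depends only on three parameters: the doublet–singlet mixing $u_2/u_3$, the scale $M^2$, and the ratio $\lambda_{113}/\lambda_{112}$.*

*Proof.* Insert (4.5) and (3.10) into (4.4) to obtain (4.6). By (2.6), every resonant coefficient at leading order is $\cot\beta$ times a linear function of $\xi$, and is independent of $v_S$. The factor $\cot\beta$ and the length of $\xi$ therefore cancel in $R$. The map $\xi\mapsto(\lambda_{112},\lambda_{113})$ is invertible except at one value of $M^2$, so the direction of $\xi$ can be traded for $\lambda_{113}/\lambda_{112}$. ∎

This provides a mechanism for the missing correlation in Ref. [6]. Rescaling $\xi$ changes $\lambda_{112}\lambda_{123}$ and leaves $R$ unchanged. Conversely, varying $\lambda_{113}$ at fixed $\lambda_{112}$ leaves all DR couplings unchanged at leading order, and moves the widths only at $O(\epsilon^2)$. Yet $R$ grows quadratically with $\lambda_{113}/\lambda_{112}$. The inputs of the DR approximation therefore do not determine the full rate.

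Vacuum stability restricts $d_{23}$. Let $K_{nn}=n^TKn=u_2^2m_2^2+u_3^2m_3^2-M^2$. The quartic couplings of the two doublets satisfy
$$\lambda_1v_1^2=m_h^2c_\beta^2+K_{nn}s_\beta^2\ge0,\qquad \lambda_2v_2^2=m_h^2s_\beta^2+K_{nn}c_\beta^2\ge0,$$
so $K_{nn}\ge-m_h^2$. We also take $m_{12}^2\ge0$, as in Ref. [6]. Since $d_{23}=m_h^2+2K_{nn}-(u_3^2-u_2^2)(m_3^2-m_2^2)$,
$$-m_h^2-(u_3^2-u_2^2)(m_3^2-m_2^2)\ \le\ d_{23}\ \le\ \Sigma\equiv m_h^2+m_2^2+m_3^2 . \tag{4.7}$$
In particular $|u_3^2d_{23}|\le\Sigma$. Keeping only the $e_2$ part of band 2 in (3.4) gives the following bound.

**Result 3.** *In the nearly aligned N2HDM with a stable vacuum and $m_{12}^2\ge0$, at leading order in $\epsilon$ and $\eta$,*
$$\frac{\sigma_{\rm rest}}{\sigma_{\rm DR}}\ \ge\ \frac{m_3\Gamma_3}{\pi\sigma_0(m_3^2)\,\rho_{\rm eff}\,\Sigma^2}\int ds\,\sigma_0\,\rho_2\,\Big\langle\Big|\frac{G_\square}{F_\triangle}\Big|^2\Big\rangle>0 . \tag{4.8}$$

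The right-hand side contains no coupling and has the same order as $\delta$. The non-DR contribution cannot be tuned away, because the cascade requires $u_2\neq0$, which switches on the $hH_2$ box.

### 4.3 The sign of the interference

The gluon luminosity cancels in ratios at fixed $M_{hhh}$. In band 2, Eq. (4.5) gives
$$\frac{dI/ds}{d\sigma_{\rm DR}/ds}=\frac{2}{u_3^2d_{23}}\Big[(s-m_3^2)\,{\rm Re}\,r-m_3\Gamma_3\,{\rm Im}\,r\Big],\qquad r=\frac{u_2^2d_{22}}{s-m_2^2}+\frac{\langle F_\square\rangle}{F_\triangle}. \tag{4.9}$$
At $\sqrt s=m_2+m_h$, the last term has the closed form derived in App. A. Table 2 lists its values.

| $m_2$ [GeV] | $F_\triangle$ | $F_\square$ | $F_\square/F_\triangle$ |
|---|---|---|---|
| 254 | $1.151+0.196i$ | $-1.745-0.737i$ | $-1.58-0.37i$ |
| 400 | $0.801+0.757i$ | $0.128-1.542i$ | $-0.88-1.10i$ |
| 600 | $0.328+0.756i$ | $0.607-0.533i$ | $-0.30-0.93i$ |

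*Table 2: Threshold form factors for $m_h=125$ GeV and $m_t=172.5$ GeV.*

Both parts of the ratio are negative for all three masses. Take one of these masses, $d_{23}>0$, and $\Delta$ sufficiently small. By continuity, the interference is then *constructive on the peak*, as in the di-Higgs case [9]. If $H_2$ is sufficiently singlet-like, it turns *destructive above the peak*, which is where Ref. [6] sees negative interference. For $d_{23}<0$ both signs reverse.

A large cascade coupling selects the first pattern. We have $|u_2u_3|\le\frac12$ and $|u_2u_3|(u_3^2-u_2^2)\le\frac14$. Eqs. (2.6) and (4.7) therefore imply
$$|\lambda_{123}|>\frac{2m_h^2+m_3^2-m_2^2}{4v}\quad\Longrightarrow\quad d_{23}>0 . \tag{4.10}$$
The critical values are 124, 162 and 210 GeV for $(m_2,m_3)=(254,394)$, $(400,537)$ and $(600,732)$ GeV.

The opposite sign also occurs with a stable vacuum. Choose $m_A=m_{H^\pm}=M$, so that $\lambda_4=\lambda_5=0$. With $\phi_a^2\to2\Phi_a^\dagger\Phi_a$ for the doublets, the complete potential is
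$$V=\tfrac12\chi^TK\chi+M^2|s_\beta\Phi_1-c_\beta\Phi_2|^2 .$$
The vacuum is a global minimum whenever $K>0$. In the alignment limit, this condition reads
$$M^2<\Big(\frac{u_2^2}{m_2^2}+\frac{u_3^2}{m_3^2}\Big)^{-1}.$$
For small $u_2$, the upper limit approaches $m_3^2$, which exceeds $\Sigma/2$. Hence $d_{23}=\Sigma-2M^2$ crosses zero inside the stable region.

The integrated band-2 interference is a positive multiple of $d_{23}(J_\square+u_2^2d_{22}J_2)$, where
$$J_\square={\rm Re}\!\int ds\,\sigma_0\rho_2D_3^*\,\frac{\langle F_\square\rangle}{F_\triangle},\qquad J_2={\rm Re}\!\int ds\,\frac{\sigma_0\rho_2D_3^*}{s-m_2^2}.$$
The integrand of $J_2$ is positive at $\Delta=0$, so $J_2>0$ near threshold. At $d_{23}=0$ we have $d_{22}=m_2^2-m_3^2\ne0$. For $\eta\to0$, the bracket therefore vanishes there for at most one value of $u_2^2$. For every other small $u_2$, the integrated band-2 interference changes sign with $d_{23}$. Its sign is thus not fixed by the model.

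## 5 Conclusions

We have turned the benchmark findings of Ref. [6] into analytic statements. For any sector with three CP-even scalars, destructive interference removes at most a coupling-independent fraction $\delta\asymp\Gamma_3/(m_3\rho_{\rm eff})$ of the cascade rate. The same number limits how much the shapes can differ when the rates agree. Eq. (4.4) supplies the missing contributions, with an error that is uniform in the couplings and up to threshold.

In the nearly aligned N2HDM, the full-to-DR ratio depends on three parameters at given masses and widths, and is insensitive to the overall size of $\lambda_{112}\lambda_{123}$. The non-DR rate has a positive floor. The sign of the band interference follows that of $d_{23}$ through Eq. (4.9), and vacuum stability fixes this sign when $\lambda_{123}$ is large.

The analysis is at leading order and omits bottom loops. The inequalities (4.2) are exact within this setting, while (4.3) and (4.4) are asymptotic in the widths. We have not evaluated the luminosity integrals in $\delta$, (4.6) or (4.8), and we make no claim about the numerical accuracy of the expansion at a given benchmark. Secs. 4.2 and 4.3 also assume near alignment and impose no experimental constraints. For general mixing, (4.4) applies with the exact couplings (2.5).

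## A The box at threshold

We extend the equal-mass result of Ref. [14] to masses $m_c\ne m_d$. Set $m_t=1$. At threshold,
$$S=(m_c+m_d)^2,\qquad T=U=-p,\qquad p=m_cm_d .$$
With $x\to x+i0$, define
$$\psi(x)=\arcsin^2\frac{\sqrt x}2,\qquad \gamma(x)=-\int_0^1dz\,\ln[1-z(1-z)x],$$
$$X=2\psi(-p)-\psi(m_c^2)-\psi(m_d^2),\qquad Y=\gamma(m_c^2)+\gamma(m_d^2)-2\gamma(-p).$$

A scalar triangle with one light-like leg equals $-2[\psi(x)-\psi(x')]/(x-x')$. Since $TU=m_c^2m_d^2$, the formula in App. A1 of Ref. [13] reduces to
$$S^2F_\square=4S-16\psi(S)-2S(S+m_c^2+m_d^2-8)(D_{abc}+D_{bac}+D_{acb})-4(m_c^2+m_d^2-8)X ,$$
where the $D$'s are the scalar box integrals of that reference.

In $D_{abc}$ and $D_{bac}$, three denominators carry momenta $q$, $q+k$ and $q+\zeta k$, where $k$ is the total momentum and $\zeta=m_d/\sqrt S$. Call them $N_0$, $N_2$ and $N_3$. They obey $\zeta N_2+(1-\zeta)N_0-N_3=p$. Partial fractions then give
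$$D_{abc}=D_{bac}=\frac{2[\psi(S)+X]}{pS}.$$

The Feynman polynomial of $D_{acb}$ factorises. With $w=z(1-z)$,
$$D_{acb}=\frac1S\int_0^1dz\int_{-m_c}^{m_d}dx\int_{-m_c}^{m_d}dx'\,\frac{w}{(1-wxx')^2}=\frac YS .$$
Collecting terms,
$$F_\square=\frac1{S^2}\Big\{4S-\frac{16(S-4)}p\,\psi(S)-\Big[\frac{16(S-4)}p+4S-8p-48\Big]X-4(S-p-4)Y\Big\},$$
$$F_\triangle=\frac4S+\frac{4(S-4)}{S^2}\,\psi(S).$$

Table 2 follows by substitution. As checks, $F_\square\to-2/3$ in the equal-mass heavy-top limit. For $m_c^2=m_d^2=0.53$ one finds $F_\triangle+F_\square=-0.072$, in agreement with Ref. [14].
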